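\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\Hom}{Hom}
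\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Borel--Weil theory for quiver Grassmannians]{Borel--Weil theory and PBW-type filtrations for quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the basic theorems on line bundles over flag varieties hold for every quiver Grassmannian of minimal dimension attached to a Dynkin quiver. It is reduced, the dominant line bundles have no higher cohomology, their sections are polynomials in the Pl\"ucker coordinates, and every Segre--Pl\"ucker embedding has a Koszul coordinate ring. For principal quiver Grassmannians of minimal dimension over any acyclic quiver, we prove that the whole multigraded section ring is Koszul and give its relations. This determines the equations of all flat linear degenerations of flag varieties, as conjectured by Cerulli Irelli, Fang, Feigin, Fourier and Reineke, and proves the Borel--Weil theorem predicted by Fedotov and Feigin.\\
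As an application, the Feigin--Fourier--Littelmann presentation of PBW graded modules extends from the equioriented quiver of type $A_n$ to all Dynkin quivers, with relations indexed by the positive roots.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{PBW filtration and quivers}
Let $V(\lambda)$ be a simple $\mathfrak{sl}_{n+1}$-module and $V^a(\lambda)$ its associated graded module for the PBW filtration. The theory of these modules rests on three results.
\begin{itemize}
\item The annihilator of $V^a(\lambda)$ in $S(\mathfrak n^-)$ is generated by the spaces $U(\mathfrak n^+).f_\beta^{(\lambda,\beta)+1}$, where $\beta$ runs over the positive roots \cite{FFL}.
\item The corresponding degenerate flag variety is a flat degeneration, defined by explicit quadrics \cite{Fe}.
\item It has rational singularities and satisfies a Borel--Weil theorem \cite{FeFi}.
\end{itemize}

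Fang, Fourier and Reineke \cite{FFR} found that representations of quivers govern the quantum version of this filtration. Root vectors correspond to indecomposables, and their degrees are dimensions of Hom-spaces. That filtration exists for every Dynkin quiver. Their results on modules, however, concern the equioriented quiver of type $A_n$, and they observe a failure for $\mathfrak{so}_8$. One is led to ask how much of PBW theory belongs to Dynkin quivers in general. We prove that all three results above do, once the flag variety is read as a quiver Grassmannian.

\subsection*{Quiver Grassmannians}
Let $Q$ be a finite quiver without oriented cycles, and $M$ a complex representation of dimension vector $\be+\bff$. The scheme $\Gr_\be(M)$ of subrepresentations of dimension vector $\be$ lies in $\bG=\prod_i\Gr(e_i,M_i)$. Its components have dimension at least $\langle\be,\bff\rangle$, the value of the Euler form. We say that it has \emph{minimal dimension} if it is non-empty and of exactly this dimension. This covers the non-empty quiver Grassmannians of rigid representations \cite{CR}, and all flat degenerations obtained by varying $M$. For $\lambda\in\N^{Q_0}$, let $\cL_\lambda$ be the restriction of $\boxtimes_i\cO(\lambda_i)$.

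We call $\Gr_\be(M)$ \emph{principal} if $\be=\bdim P$ and $\bff=\bdim I$ for a projective $P$ and an injective $I$. In equioriented type $A$ this class contains the flag varieties, their PBW degenerations \cite{CFR}, and their linear degenerations \cite{CFFFR1}. For any Dynkin quiver, $\Gr_{\bdim P}(P\oplus I)$ is a normal variety of minimal dimension \cite{CFR}.

Much less was known about line bundles and equations. For linear degenerations of flag varieties, the reduced scheme structure and a Borel--Weil theorem were obtained in \cite{CFFFR2} on the flat \emph{irreducible} locus. The description of the scheme structure was conjectured there to extend to the whole flat locus. Fedotov and Feigin \cite{FF} formulated conjectures for principal quiver Grassmannians of all Dynkin types, based on computer experiments; see also \cite{CFR2}. For multiplicity free $P$ and $I$, they suggest that the components of the Pl\"ucker algebra are the spaces $H^0(\cL_\lambda)$ and that the higher cohomology vanishes.

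Our first theorem needs neither this multiplicity condition nor principality.

\begin{thma}
Let $Q$ be a Dynkin quiver and let $X=\Gr_\be(M)$ have minimal dimension. Then $X$ is reduced, and for every $\lambda\in\N^{Q_0}$:
\begin{enumerate}
\item $H^{\ell}(X,\cL_\lambda)=0$ for $\ell>0$, and $\dim H^0(X,\cL_\lambda)$ depends only on $Q,\be,\bff,\lambda$;
\item the restriction $H^0(\bG,\cL_\lambda)\to H^0(X,\cL_\lambda)$ is surjective;
\item if all $\lambda_i>0$, the algebra $\bigoplus_{m\ge0}H^0(X,\cL_{m\lambda})$ is Koszul.
\end{enumerate}
\end{thma}

The proof bounds the cohomological degrees in Bott's theorem by the Euler form. For $\lambda=0$ such a bound is due to Sutar \cite{Su} and L\H{o}rincz--Weyman \cite{LW}, who used it to resolve orbit closures. We give a short proof of a twisted bound, whose extra term yields the Koszul property.

\subsection*{Pl\"ucker algebras}
The multigraded ring $\bigoplus_\lambda H^0(X,\cL_\lambda)$ need not be quadratic (Example~\ref{ex:cubic}). In the principal case it is, even for wild quivers. Let $\Pl(M)$ be the algebra generated by the Pl\"ucker coordinates, subject to one family of quadrics for each path in $Q$ (Definition~\ref{def:pl}).

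\begin{thmb}
Let $Q$ be any quiver without oriented cycles, and let $X=\Gr_\be(M)$ be principal and of minimal dimension. Then:
\begin{enumerate}
\item $H^\ell(X,\cL_\lambda)=0$ for all $\ell>0$ and $\lambda\in\N^{Q_0}$;
\item $\Pl(M)\cong\bigoplus_{\lambda\in\N^{Q_0}}H^0(X,\cL_\lambda)$;
\item $\Pl(M)$ is Koszul, and its multigraded Hilbert series depends only on $Q,\be,\bff$.
\end{enumerate}
If $Q$ is Dynkin, the path quadrics generate the radical ideal of $X$.
\end{thmb}

In particular, we obtain the reduced scheme structure of every flat linear degeneration of a complete or partial flag variety, including the reducible ones. The main new tool is a criterion for a Hadamard product of twisted commutative algebras to be Koszul. It comes down to the fact that a connected graph with $k$ edges has at most $k+1$ vertices.

\subsection*{Application to PBW filtrations}
Let $Q$ be a Dynkin quiver. Write $U_\beta$ for the indecomposable attached to a positive root $\beta$, and put $(\lambda,\beta)=\sum_i\lambda_i\beta_i$. Take an exact sequence $0\to P\to M\to I\to0$ with $P$ projective and $I$ injective. Then $P$ is a smooth point of $\Gr_{\bdim P}(M)$, with tangent space $\fa=\Hom_Q(P,I)$. The order of vanishing at this point defines a filtration on
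\[
V_M(\lambda)=H^0(\Gr_{\bdim P}(M),\cL_\lambda)^*.
\]
For a flag variety it is the PBW filtration. Let $V^a_M(\lambda)$ be the associated graded space.

\begin{thmc}
In this situation, for all $\lambda,\mu\in\N^{Q_0}$:
\begin{enumerate}
\item $V_M^a(\lambda)\cong S(\fa)/J(\lambda)$, where $J(\lambda)$ is generated by the powers $\theta^{(\lambda,\beta)+1}$, with $\beta$ a positive root and $\theta\in\fa$ a homomorphism with image isomorphic to $U_\beta$;
\item $X^a=\Gr_{\bdim P}(P\oplus I)$ has rational singularities, and $V^a_M(\lambda)\cong H^0(X^a,\cL_\lambda)^*$;
\item $V^a_M(\lambda+\mu)$ embeds in $V^a_M(\lambda)\otimes V^a_M(\mu)$ as the submodule generated by $1\otimes1$.
\end{enumerate}
\end{thmc}

For a general Dynkin quiver, $V_M(\lambda)$ is not a module over the simple Lie algebra of that type. We make no claim about quantum analogues, about the tableau bases of \cite{CFFFR2}, or about quiver Grassmannians of larger than minimal dimension.

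\bigskip

Section~\ref{sec:gr} fixes notation and proves reducedness. Theorem~A is proved in Section~\ref{sec:bott}. Section~\ref{sec:koszul} contains the Koszul criterion, which is used in Section~\ref{sec:pl} to prove Theorem~B. Section~\ref{sec:pbw} treats PBW filtrations and Theorem~C.

\section{Quiver Grassmannians}\label{sec:gr}

We work over $\C$ and follow \cite{ASS} for representations of quivers.

\subsection{Background}
The quiver $Q$ has vertex set $Q_0$ and no oriented cycles. Its Euler form is
\[
\langle\mathbf x,\mathbf y\rangle=\sum_ix_iy_i-\sum_{\alpha:i\to j}x_iy_j,
\qquad q(\mathbf x)=\langle\mathbf x,\mathbf x\rangle .
\]
If $Q$ is Dynkin, $q$ is positive definite, and the positive roots are the $\beta\in\N^{Q_0}$ with $q(\beta)=1$. Moreover $\Ext^1(U_\beta,U_\beta)=0$, so $U_\beta$ has an open orbit in the representation space $\Rep_\beta$. The pair $(\be,\bff)$ is principal precisely when
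\begin{equation}\label{eq:principal}
e_i\ge\sum_{\alpha:j\to i}e_j\qquad\text{and}\qquad f_i\ge\sum_{\alpha:i\to j}f_j\qquad\text{for all } i.
\end{equation}

On $\bG$ we have the tautological sequences $0\to\cN_i\to M_i\otimes\cO\to\cQ_i\to0$, and $\cL_\lambda=\bigotimes_i(\det\cQ_i)^{\lambda_i}$. Put
\[
\xi=\bigoplus_{\alpha:i\to j}\cN_i\otimes\cQ_j^* .
\]
The maps $M_\alpha$ define a section of $\xi^*$, and $X=\Gr_\be(M)$ is its zero scheme. The tangent space at a point $N$ is $\Hom_Q(N,M/N)$, and $N$ is a smooth point if $\Ext^1(N,M/N)=0$ \cite{CR}.

We have $\dim\bG-\operatorname{rk}\xi=\langle\be,\bff\rangle$. So if $X$ has minimal dimension, it is a local complete intersection, and the Koszul complex $\Lambda^\bullet\xi$ resolves $\cO_X$. In particular,
\begin{equation}\label{eq:chi}
\chi(X,\cL_\lambda)=\sum_k(-1)^k\chi(\bG,\Lambda^k\xi\otimes\cL_\lambda)
\end{equation}
does not depend on $M$.

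\subsection{Reducedness}

\begin{proposition}\label{prop:red}
If $Q$ is Dynkin, every $X=\Gr_\be(M)$ is generically reduced. If $X$ has minimal dimension, it is reduced.
\end{proposition}

\begin{proof}
Let $N\in X$, and decompose $M/N$ into indecomposables. Let $U$ be one of the summands, $K\subset M$ its preimage, and $p:K\to U$ the projection. Since $\Ext^1(U,U)=0$, every $h\in\Hom_Q(N,U)$ extends to some $\tilde h:K\to U$. For $t$ near $0$, the subrepresentations $\ker(p-t\tilde h)$ define a morphism from a smooth curve to $X$, with tangent vector $h$ at $t=0$. This morphism factors through $X_{\rm red}$.

Such vectors $h$ span $\Hom_Q(N,M/N)$, so $T_NX=T_NX_{\rm red}$. Hence $X$ is smooth at every smooth point of $X_{\rm red}$. In the case of minimal dimension $X$ is Cohen--Macaulay, so generic reducedness implies reducedness.
\end{proof}

\section{Line bundles and the Euler form}\label{sec:bott}

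Schur functors, the Cauchy formulas and Bott's theorem can be found in \cite{We}.

\subsection{Recollections on Bott's theorem}
Consider one Grassmannian $\Gr(e,E)$, with tautological bundles $\cN$ and $\cQ$ of ranks $e$ and $f$. Let $\mu,\nu$ be partitions with at most $e$ and $f$ parts respectively, let $m\in\mathbb Z$, and put
\[
x_a=\mu_a-a\quad(1\le a\le e),\qquad y_b=m-\nu_b+b-1\quad(1\le b\le f).
\]
The $x_a$ decrease strictly and the $y_b$ increase strictly. By Bott's theorem, $S_\mu\cN\otimes S_\nu\cQ^*(m)$ has no cohomology if some $x_a$ equals some $y_b$. Otherwise its cohomology is concentrated in degree
\[
\ell=\#\{(a,b)\mid x_a>y_b\}.
\]
We record two special cases for later use.
\begin{enumerate}
\item[(B1)] If $\mu_1\le f$ and $m\ge0$, then $S_\mu\cN(m)$ has no higher cohomology.
\item[(B2)] If $\kappa_1\ge\dots\ge\kappa_f\ge-e$, then $S_\kappa\cQ$ has no higher cohomology. Its space of sections is $S_\kappa E$ if $\kappa$ is a partition, and $0$ otherwise.
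\end{enumerate}

\begin{lemma}\label{lem:bott}
Suppose $H^\ell(S_\mu\cN\otimes S_\nu\cQ^*(m))\ne0$. There is an integer $u\ge0$, positive if $\ell>0$, such that
\[
\ell\le\sum_{a\le u}(\mu_a+\nu_a)-u^2-mu .
\]
\end{lemma}

\begin{proof}
The integers $x_a$ and $y_b$ are pairwise distinct. Let $u$ be the number of $a\le\min(e,f)$ with $x_a>y_a$. If $u=0$, then $\ell=0$.

Otherwise let $z=\min(x_u,y_{u+1})$, or $z=x_u$ if $u=f$. Then $x_a\ge z$ exactly when $a\le u$, and $y_b<z$ exactly when $b\le u$. We count the pairs with $x_a>y_b$. There are $u^2$ of them with $a,b\le u$, and none with $a,b>u$.

Fix $a\le u$. If $b>u$ and $x_a>y_b$, then $y_b$ lies in $[z,x_a)$ and differs from $x_{a+1},\dots,x_u$. This leaves at most $x_a-z-(u-a)=\mu_a-z-u$ choices.

Fix $b\le u$. If $a>u$ and $x_a>y_b$, then $x_a$ lies in $(y_b,z)$ and differs from $y_{b+1},\dots,y_u$. This leaves at most $z-1-y_b-(u-b)=\nu_b-m+z-u$ choices. Adding up gives the claim.
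\end{proof}

\subsection{The main estimate}
For $\lambda=0$, the following bound is contained in \cite{LW}.

\begin{proposition}\label{prop:est}
If $H^\ell(\bG,\Lambda^k\xi\otimes\cL_\lambda)\neq0$ with $\ell>0$, there is a non-zero $\bu\in\N^{Q_0}$ with
\[
k-\ell\ \ge\ q(\bu)+\sum_i\lambda_iu_i .
\]
\end{proposition}

\begin{proof}
By the Cauchy formula, $\Lambda^k\xi$ is the sum of the bundles
$\bigotimes_{\alpha:i\to j}S_{\rho^\alpha}\cN_i\otimes S_{(\rho^\alpha)'}\cQ_j^*$,
over all families of partitions with $\sum_\alpha|\rho^\alpha|=k$. Each of these splits into bundles
\begin{equation}\label{eq:summand}
\bigotimes_iS_{\mu^i}\cN_i\otimes S_{\nu^i}\cQ_i^*,\qquad
\mu^i\le\sum_{\alpha:i\to j}\rho^\alpha,\qquad \nu^i\le\sum_{\alpha:j\to i}(\rho^\alpha)',
\end{equation}
where the inequalities refer to the dominance order.

Choose a summand contributing to $H^\ell$. Apply the K\"unneth formula, and Lemma~\ref{lem:bott} at each vertex, to obtain $\bu\ne0$. The number of boxes in the first $u$ rows of a diagram $\rho$, plus the number in its first $u'$ columns, is at most $|\rho|+uu'$. Therefore
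\[
\ell\le\sum_{\alpha:i\to j}\bigl(|\rho^\alpha|+u_iu_j\bigr)-\sum_i(u_i^2+\lambda_iu_i)
=k-q(\bu)-\sum_i\lambda_iu_i. \qedhere
\]
\end{proof}

\subsection{Linear resolutions}
Let $S$ be a commutative Koszul algebra. For a complex $C$ of graded $S$-modules with bounded homology, write $\reg C\le r$ if $H_n(C\otimes^L_S\C)_m=0$ whenever $m>n+r$. This condition is stable under extensions, and $\reg C[k]=\reg C-k$. A module concentrated in degrees $0,\dots,r$ has regularity at most $r$. A graded quotient algebra $R$ of $S$ with $\reg R\le0$ is Koszul \cite[Ch.~2, \S5]{PP}.

The next lemma is known; compare \cite{Bl}.

\begin{lemma}\label{lem:linear}
Let $\cL,\mathcal M$ be globally generated line bundles on a flag variety of a reductive group. Then $S=\bigoplus_{m\ge0}H^0(\cL^m)$ is Koszul, and the $S$-module $N=\bigoplus_{m\ge0}H^0(\mathcal M\otimes\cL^m)$ satisfies $\reg N\le0$.
\end{lemma}

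\begin{proof}
The algebras $S$ and $\hat S=\bigoplus_{m,n\ge0}H^0(\cL^m\otimes\mathcal M^n)$ are Koszul \cite[\S3.5]{BK}. Let $\hat S\otimes T_\bullet$ be the minimal resolution of $\C$, and write $T_p=\bigoplus_nT_{p,n}$ with $T_{p,n}$ in bidegree $(p-n,n)$.

The part $n=0$ resolves $\C$ over $S$. The part $n=1$ is exact, with subcomplex $N\otimes T_{\bullet,0}\simeq N\otimes_S^L\C$ and quotient $S\otimes T_{\bullet,1}$. Hence $N\otimes^L_S\C\simeq(S\otimes T_{\bullet,1})[-1]$ has regularity at most $0$. The minimal resolution of $N$ shows that this complex is isomorphic to $\bigoplus_p\Tor_p^S(N,\C)[p]$ in the derived category of $S$. So $\Tor^S_p(N,\C)$ lies in degrees at most $p$.
\end{proof}

\subsection{Proof of Theorem A}
Reducedness is Proposition~\ref{prop:red}. The Koszul resolution gives a spectral sequence
\[
E_1^{-k,\ell}=H^\ell(\bG,\Lambda^k\xi\otimes\cL_\lambda)\ \Longrightarrow\ H^{\ell-k}(X,\cL_\lambda).
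\]
As $q$ is positive definite, Proposition~\ref{prop:est} shows that $E_1^{0,0}$ is the only non-zero term of total degree $\ge0$. Together with \eqref{eq:chi}, this proves (1) and (2).

For (3), put $S=\bigoplus_{m\ge0}H^0(\bG,\cL_{m\lambda})$ and $R=\bigoplus_{m\ge0}H^0(X,\cL_{m\lambda})$. By (2), $R$ is a quotient of $S$. Apply $\bigoplus_{m\ge0}R\Gamma(\bG,-\otimes\cL_{m\lambda})$ to the Koszul resolution. By (1), this exhibits $R$, in the derived category of graded $S$-modules, as an iterated extension of the objects $E^{k,\ell}[k-\ell]$, where
\[
E^{k,\ell}=\bigoplus_{m\ge0}H^\ell(\bG,\Lambda^k\xi\otimes\cL_{m\lambda}).
\]
It suffices to show that $\reg E^{k,\ell}\le k-\ell$, for then $\reg R\le0$.

Let $\ell>0$. Since all $\lambda_i\geq1$, Proposition~\ref{prop:est} shows that $E^{k,\ell}$ is concentrated in degrees $m\le k-\ell$, as required.

Let $\ell=0$, and consider a summand \eqref{eq:summand}. It is the direct image of a line bundle $\mathcal M$ on the product of the complete flag varieties of the $M_i$. The bundle $\mathcal M\otimes\cL_{m\lambda}$ has non-zero sections exactly when it is dominant. It is dominant for $m\ge k$, because $Q$ has no loops and so $\mu_1^i+\nu^i_1\le k$. Let $m_0\le k$ be the least $m\ge0$ for which it is dominant. By Lemma~\ref{lem:linear}, the corresponding summand of $E^{k,0}$ has regularity at most $m_0$. \qed

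\subsection{Other quivers}
Theorem~A does not hold for all quivers. For the Kronecker quiver with $r$ arrows, $\be=(1,2)$ and $\bff=(2,1)$, the scheme $X$ is cut out of $\mathbb P^2\times\mathbb P^2$ by $r$ arbitrary bilinear forms. For $r=3$ and general $M$ it is an elliptic curve, so $H^1(X,\cO)\ne0$. For $r=2$ the pair is principal, and the forms $x_1y_1$ and $x_1y_2+x_2y_1$ define a non-reduced scheme of minimal dimension. So the last assertion of Theorem~B cannot be extended to all quivers either.

\section{A criterion for the Koszul property}\label{sec:koszul}

We use \cite{PP} for Koszul algebras and \cite{SS} for twisted commutative algebras.

\subsection{Differential graded algebras}
By a \emph{dga} we mean a differential algebra $D=\bigoplus_{n,m\ge0}D_{n,m}$ which is graded commutative in the homological degree $n$. The differential lowers $n$ by one and preserves the internal degree $m$. We assume that $D_{\bullet,0}=\C$ and that each $D_{\bullet,m}$ is finite dimensional. The \emph{excess} of an element of $D_{n,m}$ is $m-n$.

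Call $D$ \emph{Koszul} if $\Tor^D_n(\C,\C)_m=0$ for $m>n$. For an ordinary graded algebra this is the usual notion, and it includes generation in degree one. We need four standard facts.
\begin{enumerate}
\item[(K1)] The Koszul property is invariant under quasi-isomorphisms.
\item[(K2)] If $D$ is Koszul when its differential is replaced by zero, then $D$ is Koszul.
\item[(K3)] A free graded commutative algebra $\Sym Y$ on generators of excess at most $1$ is Koszul.
\item[(K4)] A commutative Koszul algebra $A$ admits a quasi-isomorphism $(\Sym Y,\partial)\to A$, functorial in $A$, where $Y_n\subset A_1^{\otimes(n+1)}$ has homological degree $n$ and internal degree $n+1$.
\end{enumerate}
The first two follow from the two spectral sequences of the bar bicomplex. The third holds because $\Tor^{\Sym Y}(\C,\C)=\Sym(Y[1])$. The model in (K4) is the Chevalley--Eilenberg complex of the Lie superalgebra whose enveloping algebra is the quadratic dual of $A$; see \cite{Be}.

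\subsection{Hadamard products}
A \emph{twisted commutative algebra} is a functor from finite dimensional vector spaces to commutative algebras, of the form
\[
A(U)=\bigoplus_{k\ge0}\bigl(A[k]\otimes U^{\otimes k}\bigr)_{\fS_k}.
\]
The $\fS_k$-module $A[k]$ is the multilinear part of $A(\C^k)$. The product is given by maps $A[k]\otimes A[l]\to A[k+l]$. We allow $A[k]$ to carry the two gradings and a differential. Let $\epsilon$ be a line in homological degree $1$ and internal degree $0$. With the usual sign rule, componentwise multiplication makes
\[
A\circ A'=\bigoplus_{k\ge0}\bigl(A[k]\otimes A'[k]\otimes\epsilon^{\otimes k}\bigr)_{\fS_k}
\]
a graded commutative algebra. For instance, if $A(U)=\Sym(U\otimes Z)$ and $A'(U)=\Sym(U\otimes Z')$, then $A\circ A'=\Lambda^\bullet(Z\otimes Z')$.

We call $A$ \emph{Koszul} if each $A(U)$ is an ordinary Koszul algebra and the polynomial functor $U\mapsto A(U)_1$ has finite length.

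\begin{proposition}\label{prop:had}
Let $A$ be a Koszul twisted commutative algebra. Let $A'$ be another one, or let $A'(U)=\Sym U$, placed in internal degree $0$. Then $A\circ A'$ is Koszul, for any differential making it a dga.
\end{proposition}

\begin{proof}
By (K2) we may assume that the differential is zero. By (K4) there is a quasi-isomorphism of functors $\Sym Y\to A$, where $Y$ is a sum of polynomial functors of excess $1$. Likewise we have $\Sym Y'\to A'$ with $Y'$ of excess at most $1$; in the second case take $Y'(U)=U$.

Multilinear parts, tensor products and coinvariants of finite groups are exact. Hence $\Sym Y\circ\Sym Y'\to A\circ A'$ is a quasi-isomorphism. By (K1)--(K3), it suffices to show that its source is, as an algebra, free on generators of excess at most $1$.

We use the exponential formula, as is customary for graph complexes. We have
\[
(\Sym Y)[k]=\Sym(Y[0])\otimes\bigoplus_\pi\bigotimes_{b\in\pi}Y[b],
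\]
where $\pi$ runs over the set partitions of $\{1,\dots,k\}$, and $Y[b]$ is the multilinear part of $Y(\C^b)$. A pair $(\pi,\pi')$ of set partitions defines a bipartite graph. Its vertices are the blocks of $\pi$ and of $\pi'$, and each $r\in\{1,\dots,k\}$ is an edge joining the two blocks that contain it. Put $C[0]=Y[0]\oplus Y'[0]$, and for $k>0$ put
\[
C[k]=\bigoplus_{(\pi,\pi')\ \text{connected}}\ \bigotimes_{b\in\pi}Y[b]\otimes\bigotimes_{b'\in\pi'}Y'[b']\otimes\epsilon^{\otimes k}.
\]
Decomposing each graph into its connected components gives
\[
(\Sym Y)[k]\otimes(\Sym Y')[k]\otimes\epsilon^{\otimes k}\cong(\Sym C)[k].
\]
This respects the action of $\fS_k$. It also respects the product, which on both sides is the disjoint union of graphs. Taking coinvariants, we find
\[
\Sym Y\circ\Sym Y'\cong\Sym\Bigl(\bigoplus_kC[k]_{\fS_k}\Bigr).
\]
Each vertex contributes at most $1$ to the excess, and each edge contributes $-1$. A connected graph with $k$ edges has at most $k+1$ vertices. So all generators have excess at most $1$.
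\end{proof}

\section{Pl\"ucker algebras of principal quiver Grassmannians}\label{sec:pl}

\subsection{Path quadrics}
The elements of $\Lambda^{f_i}M_i=H^0(\bG,\det\cQ_i)$ are the Pl\"ucker coordinates at the vertex $i$.

\begin{definition}\label{def:pl}
The algebra $\Pl(M)$ is the quotient of $\Sym(\bigoplus_i\Lambda^{f_i}M_i)$ by the quadrics
\begin{equation}\label{eq:quadric}
\sum_{r=0}^{f_i}(-1)^r\,[v_0\wedge\dots\wedge\widehat{v_r}\wedge\dots\wedge v_{f_i}]\cdot[M_\gamma v_r\wedge w].
\end{equation}
Here $\gamma:i\to l$ is a path, possibly of length zero, $v_0,\dots,v_{f_i}\in M_i$, and $w\in\Lambda^{f_l-1}M_l$.
\end{definition}

Paths of length zero give the Pl\"ucker relations. For relations of this kind see \cite{LoWe,CFFFR2,FF}. The quadrics vanish on $X$, because there $M_\gamma$ induces a map $\cQ_i\to\cQ_l$, and $\Lambda^{f_i+1}\cQ_i=0$. Throughout this section $\bff$ is fixed, so that $\Pl(M)$ is a functor of $M$.

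We prove Theorem~B first for projective representations, and then pass to $M$ by a projective resolution.

\subsection{Framed quiver moduli}
For a family of vector spaces $W=(W_i)$, let $P_W$ be the projective representation freely generated by $W$. Thus $(P_W)_l=\bigoplus_{\gamma:i\to l}W_i$. Put $V_i=\C^{f_i}$, $G=\prod_i\GL(V_i)$, and
\[
E_i=W_i\oplus\bigoplus_{\alpha:j\to i}V_j,\qquad \bA_W=\bigoplus_i\Hom(E_i,V_i).
\]
A point of $\bA_W$ is a representation $V$ together with a homomorphism $P_W\to V$. For a rational $G$-module $F$, put
\[
\Gamma_W(F)=\bigoplus_{\lambda\in\N^{Q_0}}\Bigl(\C[\bA_W]\otimes F\otimes\bigotimes_i(\det V_i)^{\lambda_i}\Bigr)^G,
\qquad R(W)=\Gamma_W(\C).
\]
The functor $\Gamma_W$ is exact, and for a second family $W'$ we have
\begin{equation}\label{eq:enlarge}
R(W\oplus W')=\Gamma_W\Bigl(\Sym\bigl(\textstyle\bigoplus_iW'_i\otimes V_i^*\bigr)\Bigr).
\end{equation}

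Suppose that all $k_i=\dim E_i-f_i$ are non-negative. Let $\bF$ be the variety of quotient representations of $P_W$ of dimension vector $\bff$. It is the quotient by $G$ of the open subset of $\bA_W$ on which all maps $E_i\to V_i$ are surjective. It is a tower of Grassmann bundles, of dimension $\sum_ik_if_i$ \cite{Re}. Each $G$-module $F$ defines a vector bundle $\mathcal F$ on $\bF$. The following vanishing argument goes back to Craw \cite{Cr}.

\begin{lemma}\label{lem:window}
Suppose that, for each $i$, all entries of all $\GL(V_i)$-weights of $F$ are at least $-k_i$. Then $\mathcal F$ has no higher cohomology, and $(\C[\bA_W]\otimes F)^G\to H^0(\bF,\mathcal F)$ is bijective.
\end{lemma}

\begin{proof}
The map is a restriction to a dense open set, hence injective. We prove the vanishing and the equality of dimensions by induction on $|Q_0|$. Let $i$ be a sink. We may assume that $F=F'\boxtimes S_\kappa V_i$ is irreducible.

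Push $\mathcal F$ forward along the Grassmann bundle which forgets the vertex $i$, and use the relative form of (B2). If $\kappa$ is not a partition, we get zero. Otherwise we get the bundle of $F'\otimes S_\kappa E_i$, in degree $0$. By the Cauchy formula, taking $\GL(V_i)$-invariants in $\Sym(E_i\otimes V_i^*)\otimes F$ has the same effect. Since $S_\kappa E_i$ is a polynomial representation, $F'\otimes S_\kappa E_i$ again satisfies the hypothesis.
\end{proof}

\subsection{The case of projective representations}
The maps $\Lambda^{f_l}(P_W)_l\to\det V_l$ define a homomorphism $\Pl(P_W)\to R(W)$, natural in $W$.

\begin{proposition}\label{prop:proj}
Suppose that $\bff$ is the dimension vector of an injective representation. Then for every $W$ the map $\Pl(P_W)\to R(W)$ is an isomorphism, and $R(W)$ is Koszul.
\end{proposition}

\begin{proof}
We use induction on $|Q_0|$. Let $j$ be a source and $Q'$ the quiver obtained by deleting it. The hypothesis on $\bff$ is inherited by $Q'$. The restriction of $P_W$ to $Q'$ is $P_{W^+}$, where $W_i^+=W_i\oplus\bigoplus_{\alpha:j\to i}W_j$. Put
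\[
Z=\bigoplus_{\alpha:j\to i}V_i^*,\qquad\text{so that }\dim Z\le f_j\text{ by \eqref{eq:principal}}.
\]
If $f_j=0$, then $f_l=0$ for all successors $l$ of $j$. Both algebras then arise from those for $Q'$ by adjoining one variable. So let $f_j>0$. Both assertions pass to algebra retracts, so we may enlarge $W_j$ and assume that $\dim W_j>f_j$.

\smallskip
\emph{A resolution of $R(W)$.}
On the Grassmannian of $f_j$-dimensional quotients of $W_j$, consider the sequence $0\to\cN\to W_j\otimes\cO\to\cQ\to0$. For $m\geq0$, the Cauchy formula and (B2) give
\[
\bigl(\Sym(W_j\otimes V_j^*)\otimes\Sym(V_j\otimes Z)\otimes(\det V_j)^m\bigr)^{\GL(V_j)}=H^0\bigl(\Sym(\cQ\otimes Z)(m)\bigr).
\]
The sheaf of algebras $\Sym(\cQ\otimes Z)$ has the Koszul resolution $\Sym(W_j\otimes Z)\otimes\Lambda^\bullet(\cN\otimes Z)$. Every $S_\mu\cN$ occurring in it has $\mu_1\le\dim Z\le f_j$. By (B1), the resolution stays exact when we twist by $\cO(m)$ and take global sections.

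Now tensor with the functions on the remaining factors of $\bA_W$, and take semi-invariants for the vertices of $Q'$. We obtain a quasi-isomorphism of dgas
\begin{equation}\label{eq:step}
\bigoplus_{m\ge0}\Gamma_{W^+}\Bigl(H^0\bigl(\Lambda^\bullet(\cN\otimes Z)(m)\bigr)\Bigr)\longrightarrow R(W).
\end{equation}
As an algebra, its source is $A\circ A'$, where
\[
A(U)=\Gamma_{W^+}(\Sym(U\otimes Z)),\qquad A'(U)=\bigoplus_{m\ge0}H^0\bigl(\Sym(U\otimes\cN)(m)\bigr).
\]

\smallskip
\emph{The Koszul property.}
By \eqref{eq:enlarge} and the induction hypothesis, $A(U)$ is Koszul, with
\begin{equation}\label{eq:degone}
A(U)_1=\bigoplus_{l\ne j}\Lambda^{f_l}\Bigl((P_W)_l\oplus\bigoplus_{\gamma:j\to l}U\Bigr).
\end{equation}
To identify $A'$, write the Grassmannian as the space of injective maps $N\to W_j$ modulo $\GL(N)$. The non-injective maps have codimension $f_j+1\ge2$, and $\cO(1)\cong\det\cN^*$. Hence
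\[
A'(U)\cong\Sym\bigl(N\otimes(W_j^*\oplus U)\bigr)^{\mathrm{SL}(N)} .
\]
This is the homogeneous coordinate ring of a Grassmannian, so it is Koszul. By Proposition~\ref{prop:had} and (K1), $R(W)$ is Koszul.

\smallskip
\emph{The relations.}
By \eqref{eq:step}, $R(W)$ is the cokernel of the differential
\[
A[1]\otimes A'[1]\to A[0]\otimes A'[0].
\]
Here $A[0]=\Pl(P_{W^+})$, and $A'[0]$ is the Pl\"ucker ring at the vertex $j$. The algebras $A(U)$ and $A'(U)$ are generated in degree one. Therefore the modules $A[1]$ and $A'[1]$ are generated by
\[
A[1]_1=\bigoplus_{l\ne j}\ \bigoplus_{\gamma:j\to l}\Lambda^{f_l-1}(P_W)_l,
\qquad A'[1]_1=H^0(\cN(1))=\Lambda^{f_j+1}W_j .
\]
On these generators, the differential first applies the comultiplication $\Lambda^{f_j+1}W_j\to W_j\otimes\Lambda^{f_j}W_j$. It then substitutes the factor $W_j$ for $U$ in \eqref{eq:degone}. This produces exactly the quadrics \eqref{eq:quadric} for the paths of positive length starting at $j$. So the cokernel is $\Pl(P_W)$.
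\end{proof}

\subsection{Proof of Theorem B}
Take the standard resolution $0\to P_{W'}\to P_W\to M\to0$, where $W_i=M_i$ and $W'_i=\bigoplus_{\alpha:j\to i}M_j$. By \eqref{eq:principal},
\begin{equation}\label{eq:room}
k_i-\dim W_i'=e_i-\sum_{\alpha:j\to i}e_j\ge0 .
\end{equation}
A family of quotients of $P_W$ comes from $M$ exactly when it kills $W'$. Hence $X$ is the zero scheme in $\bF$ of a section of the bundle attached to $Z^*$, where now $Z=\bigoplus_iW_i'\otimes V_i^*$. By \eqref{eq:room}, $\dim\bF-\dim Z=\langle\be,\bff\rangle=\dim X$. So the Koszul complex of this section resolves $\cO_X$.

The entries of the $\GL(V_i)$-weights of $\Lambda^\bullet Z$ are at least $-\dim W'_i\ge-k_i$. Thus Lemma~\ref{lem:window} applies to each term of the resolution, also after twisting by $\cL_\lambda$. This proves (1), and it gives a quasi-isomorphism of dgas
\[
D=\Gamma_W(\Lambda^\bullet Z)\longrightarrow\bigoplus_\lambda H^0(X,\cL_\lambda).
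\]
As an algebra, $D=A\circ\Sym$, where $A(U)=\Gamma_W(\Sym(U\otimes Z))=R(W\oplus(U\otimes W'))$. By Propositions~\ref{prop:proj} and~\ref{prop:had}, $D$ is Koszul, and hence so is the section ring.

The section ring is the cokernel of $A[1]\to A[0]=\Pl(P_W)$. As before, $A[1]$ is generated by its part of degree one, which is $\bigoplus_l(P_{W'})_l\otimes\Lambda^{f_l-1}(P_W)_l$. The differential maps this part onto the sum of the kernels of the maps $\Lambda^{f_l}(P_W)_l\to\Lambda^{f_l}M_l$. The path quadrics of $P_W$ map onto those of $M$, so the cokernel is $\Pl(M)$. With \eqref{eq:chi}, this proves (2) and (3).

If $Q$ is Dynkin, $X$ is reduced by Proposition~\ref{prop:red}. Then so is its section ring. \qed

\begin{example}\label{ex:cubic}
The condition on $\bff$ cannot be dropped. Let $Q$ be of type $D_4$ with the central vertex a source, and let $M$ be $\C^3$ at every vertex, with identity maps. Take $\be=(1;2,2,2)$, which is the dimension vector of a projective. Then $X$ parametrizes a line in $\C^3$ together with three planes containing it, and it has minimal dimension. The determinant of the equations of the three planes vanishes on $X$. It is a minimal relation of degree three, since any two of the planes can be chosen freely.
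\end{example}

\section{PBW-type filtration for Dynkin quivers}\label{sec:pbw}

From now on $Q$ is Dynkin, $P$ is projective and $I$ is injective. We put $\be=\bdim P$, $\bff=\bdim I$ and $\fa=\Hom_Q(P,I)$.

\subsection{The degenerate variety}
Graphs of homomorphisms identify $\fa$ with the open subset of $X^a=\Gr_\be(P\oplus I)$ on which the projection $\mathrm{pr}:N\to P$ is bijective. In the next proposition, irreducibility, the dimension and normality are due to \cite{CFR}.

\begin{proposition}\label{prop:xa}
The scheme $X^a$ is an irreducible normal variety of minimal dimension, with rational singularities. A general point $N$ of any component of $X^a\setminus\fa$ satisfies $N\cap I\cong P/\mathrm{pr}(N)\cong U_\beta$ for some positive root $\beta$.
\end{proposition}

\begin{proof}
Consider the scheme
\[
\cH=\Bigl\{(A,B,\phi)\in\Rep_\be\times\Rep_\be\times\prod_i\End(\C^{e_i})\ \Big|\ \phi_jA_\alpha=B_\alpha\phi_i\text{ for all }\alpha:i\to j\Bigr\}.
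\]
Put $h=\dim\Rep_\be+\sum_ie_i^2$. We study the jet scheme of points of $\cH$ over $\C[t]/(t^m)$, for $m\ge1$. Counting equations, each of its components has dimension at least $mh$.

Stratify the jet scheme by the Smith normal forms of the $\phi_i$. For $1\le k\le m$, let $c_i^k$ be the number of elementary divisors of $\phi_i$ that are divisible by $t^k$. With the $\phi_i$ in diagonal form, one sees that the linear map $(Y,Y')\mapsto\phi_jY-Y'\phi_i$ has a cokernel of dimension $\sum_kc^k_ic^k_j$. For $i=j$, this is the codimension of the set of matrices with the given normal form. For an arrow $i\to j$, it is the amount by which the dimension of the space of solutions $(A_\alpha,B_\alpha)$ jumps. So each stratum is a vector bundle over an orbit of a connected group, and has dimension
\[
mh-\sum_{k=1}^mq(\mathbf c^k).
\]
As $q$ is positive definite, only the stratum where $\phi$ is invertible has dimension $mh$. Hence all jet schemes are irreducible.

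For $m=1$, this shows that $\cH$ is an irreducible complete intersection. It is smooth where $\phi$ is invertible, so it is reduced. By a theorem of Musta\c{t}\u{a} \cite{Mu}, a local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible. Thus $\cH$ is normal with rational singularities.

The locus in $\cH$ where $\phi$ is not invertible is a hypersurface. Its components are the closures of the strata with $q(\mathbf c^1)=1$, that is, with $\mathbf c^1=\beta$ a positive root. On such a stratum, the representations $\ker\phi$ and $\operatorname{coker}\phi$ can be prescribed arbitrarily. So at a general point both are isomorphic to $U_\beta$.

It remains to transfer these facts to $X^a$. Let $G_\be=\prod_i\GL_{e_i}$, and let $\cH_P\subset\cH$ be the fibre $B=P$. The orbit of $P$ is open and its stabilizer is connected. Hence the map
\[
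G_\be\times\cH_P\to\cH,\qquad(g,A,\phi)\mapsto(A,gP,g\phi),
\]
is smooth, and its non-empty fibres are irreducible. Since $I$ is injective, the triples $(A,\phi,\iota)$ with $\iota\in\Hom_Q(A,I)$ form a vector bundle over $\cH_P$. Its open subset $\tilde X$, on which $(\phi,\iota):A\to P\oplus I$ is injective, is a principal $G_\be$-bundle over $X^a$.

So $G_\be\times\tilde X$ maps smoothly to $\cH$ and smoothly onto $X^a$, in both cases with irreducible non-empty fibres. Under these maps $\phi$ corresponds to $\mathrm{pr}$. All assertions follow, since $\dim\fa=\langle\be,\bff\rangle$.
\end{proof}

\subsection{Sections as polynomials}
On $\fa$ the bundles $\cQ_i$ are identified with the spaces $I_i$. This trivializes $\cL_\lambda$ and embeds $H^0(X^a,\cL_\lambda)$ in $\C[\fa]$.

\begin{proposition}\label{prop:poly}
The space $H^0(X^a,\cL_\lambda)$ consists of the $F\in\C[\fa]$ such that
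\[
\deg_tF(\psi+t\theta)\le(\lambda,\beta)
\]
for all $\psi\in\fa$, all positive roots $\beta$, and all $\theta\in\fa$ with image isomorphic to $U_\beta$.
\end{proposition}

\begin{proof}
The line $t\mapsto\psi+t\theta$ extends to a morphism $\mathbb P^1\to X^a$, which sends $\infty$ to
\begin{equation}\label{eq:limit}
\{(x,\psi(x)+y)\mid x\in\ker\theta,\ y\in\operatorname{im}\theta\}.
\end{equation}
The pullback of $\det\cQ_i$ has degree $\operatorname{rk}\theta_i=\beta_i$. So the degree bound says exactly that the pullback of the rational section $F$ is regular at $\infty$. In particular, every global section satisfies the bounds.

Conversely, suppose that $F$ is not a global section. As $X^a$ is normal, $F$ has a pole along a component of $X^a\setminus\fa$. Near a general point $N$ of that component, $1/F$ is a regular section of $\cL_\lambda^{-1}$ which vanishes exactly on the component. It therefore suffices to write $N$ in the form \eqref{eq:limit}, for then the pullback of $F$ has a pole at $\infty$.

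Put $N_P=\mathrm{pr}(N)$ and $N_I=N\cap I$. Then $N/N_I$ is the graph of a homomorphism $N_P\to I/N_I$. The representation $N_P\subset P$ is projective, so this map lifts to $I$. Since $I$ is injective, the lift extends to some $\psi:P\to I$. By Proposition~\ref{prop:xa}, we can take for $\theta$ a composite $P\to P/N_P\cong N_I\subset I$.
\end{proof}

\subsection{Proof of Theorem C}
Let $0\to P\to M\to I\to0$ be exact, and put $X=\Gr_\be(M)$. The representation $M$ degenerates to $P\oplus I$. By semicontinuity of fibre dimension for proper maps, $X$ has minimal dimension. By Theorem~A,
\begin{equation}\label{eq:dims}
\dim H^0(X,\cL_\lambda)=\dim H^0(X^a,\cL_\lambda).
\end{equation}

By definition, the $s$-th step of the filtration on $V_M(\lambda)$ is the annihilator of the sections vanishing to order greater than $s$ at the point $P$. So $V^a_M(\lambda)$ is dual to the space $L_\lambda\subset\C[\fa]$ spanned by the leading terms of sections at $P$.

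Choose splittings of vector spaces $M_i=P_i\oplus I_i$. Near $P$, the points of $\bG$ are the graphs of families of linear maps $\psi_i:P_i\to I_i$. In this chart, $H^0(\bG,\cL_\lambda)$ is spanned by products of minors of the $\psi_i$, so it is a graded space of polynomials. The variety $X$ is smooth at the origin, with tangent space $\fa$. If $F\in H^0(\bG,\cL_\lambda)$ is homogeneous and $F|_\fa\ne0$, then $F|_\fa$ is the leading term of $F|_X$.

By Theorem~A(2) for $X^a$, these restrictions span $H^0(X^a,\cL_\lambda)$. Hence $L_\lambda\supset H^0(X^a,\cL_\lambda)$. By \eqref{eq:dims}, equality holds and the filtration is exhaustive. With Proposition~\ref{prop:xa}, this proves (2).

Let $S(\fa)$ act on $\C[\fa]$ by differential operators with constant coefficients. By Proposition~\ref{prop:poly}, $L_\lambda$ is the common kernel of the operators $\theta^{(\lambda,\beta)+1}$. This kernel is the graded dual of $S(\fa)/J(\lambda)$, which proves (1).

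Finally, the multiplication $L_\lambda\otimes L_\mu\to L_{\lambda+\mu}$ is surjective by Theorem~A(2). It commutes with the action of $\fa$ by derivations. Its transpose is the embedding in (3). \qed

\subsection{Examples}

\begin{example}
Let $Q$ be $1\to2\to\dots\to n$, and let $M$ be $\C^{n+1}$ at each vertex, with identity maps. Let $P$ be the standard complete flag. Then $X=\mathrm{SL}_{n+1}/B$, $\fa=\mathfrak{sl}_{n+1}/\mathfrak b$, and $V_M(\lambda)=V(\lambda)$ with its PBW filtration. The homomorphisms with image isomorphic to $U_\beta$ form the $B$-orbit of the class of $f_\beta$. Their powers span $U(\mathfrak n^+).f_\beta^{(\lambda,\beta)+1}$. Thus Theorem~C(1) specializes to the presentation in \cite{FFL}, which is obtained here without constructing a basis.
\end{example}

\begin{example}
Let $Q$ be of type $D_4$, with arrows from $1,2,3$ to $0$. Take $P=\C Q$ and $I=(\C Q)^*$. Then $\fa$ has a basis $x_1,x_2,x_3,y_1,y_2,y_3,z$, with images $U_{\alpha_i}$, $U_{\alpha_i+\alpha_0}$ and $U_{\alpha_0}$ respectively.

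For $T\subset\{1,2,3\}$, the maps whose image is the indecomposable of dimension vector $\alpha_0+\sum_{i\in T}\alpha_i$ are dense in the span of $z$ and the $x_i,y_i$ with $i\in T$. The highest root does not occur, since $\dim I_0=1$. So $J(\lambda)$ is a monomial ideal. A basis of $V^a_M(\lambda)$ consists of the monomials $z^c\prod_ix_i^{a_i}y_i^{b_i}$ with
\[
a_i\le\lambda_i\quad(i=1,2,3),\qquad c+\sum_{i\in T}(a_i+b_i)\le\lambda_0+\sum_{i\in T}\lambda_i\quad(T\subset\{1,2,3\}).
\]
\end{example}

\end{document}
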